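# Essential self-adjointness for infinitely many interacting Brownian particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Dirichlet operator of a Ruelle Gibbs measure on the configuration space over $\mathbb R^d$ is essentially self-adjoint on smooth cylinder functions. This holds in every dimension, at every activity, and for singular potentials $\phi$ with sufficiently decaying force, such as the Lennard-Jones potential in $\mathbb R^3$. The only local regularity required is $\nabla\phi\in L^4_{\rm loc}(e^{-\phi}dx)$, and the exponent 4 is sharp. With exponent 2 we prove $L^1$-uniqueness and Markov uniqueness. In particular, the three Sobolev spaces of Röckner and Schied coincide for all the Gibbs measures they consider.

## 1. Setting and results

Let $\Gamma$ be the space of locally finite subsets of $\mathbb R^d$, viewed as counting measures. Write $\gamma(f)=\sum_{x\in\gamma}f(x)$ and $f^\gamma=\prod_{x\in\gamma}f(x)$, and use $\pm$ for adding and removing points. On $\mathbb Z^d$, $|\cdot|$ is the maximum norm. Put $B_\ell=\{r\in\mathbb Z^d:|r|\le\ell\}$ and $Q_r=r+[-\frac12,\frac12)^d$.

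For an even Borel function $\phi:\mathbb R^d\to\mathbb R\cup\{\infty\}$ let
$$H(\xi)=\sum_{\{x,y\}\subset\xi}\phi(x-y),\qquad W(\xi|\omega)=\sum_{x\in\xi,\,y\in\omega}\phi(x-y).$$
We use the following conditions.

**(S)** There are $c_0,c_1>0$ with $H(\xi)\ge\sum_r(c_0\xi(Q_r)^2-c_1\xi(Q_r))$ for all finite $\xi$. For large $|x|$ we have $|\phi(x)|\le\psi(|x|)$, where $\psi$ is decreasing and $\int^\infty\psi(t)t^{d-1}dt<\infty$.

**(D$_p$)** $e^{-\phi}\in W^{1,1}_{\rm loc}$, and $\nabla\phi:=-e^{\phi}\nabla e^{-\phi}$ lies in $L^p_{\rm loc}(e^{-\phi}dx)$. We set $\nabla\phi=0$ where $\phi=\infty$.

**(T)** $|\nabla\phi(x)|\le C|x|^{-\sigma}$ for large $|x|$, where either $\sigma>3d/2$, or $\sigma>d$ and $\phi\ge0$.

Condition (S) says that $\phi$ is superstable and regular in Ruelle's sense. A *Ruelle measure* is a tempered grand canonical Gibbs measure $\mu$ for $\phi$ with some activity $z>0$. Such measures exist for every $z$ [Ru]. We assume neither translation invariance nor extremality. We use the Gibbs property in the form [NZ]
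$$\int\sum_{y\in\gamma}f(y,\gamma-y)\,\mu(d\gamma)=\iint f(y,\gamma)\,z\,e^{-W(y|\gamma)}\,dy\,\mu(d\gamma).\tag{1.1}$$

Let $\mathcal FC_b^\infty$ consist of the functions $g(\gamma(f_1),\dots,\gamma(f_n))$ with $g\in C_b^\infty$ and $f_i\in C_c^\infty(\mathbb R^d)$. On this space put
$$LF(\gamma)=\sum_{x\in\gamma}\big(\Delta_xF+b_x(\gamma)\cdot\nabla_xF\big),\qquad b_x(\gamma)=-\sum_{y\in\gamma-x}\nabla\phi(x-y).$$
Under (S), (D$_2$) and (T), $L$ is symmetric in $L^2(\mu)$, with
$$-\int F\,LF\,d\mu=\int\sum_{x\in\gamma}|\nabla_xF|^2\,d\mu$$
(see [AKR2] and Section 2). The closure of this form is a Dirichlet form, with domain $\mathcal F_0$ and Markov semigroup $T_t$. It describes the system $dX^i=\sqrt2\,dB^i-\sum_{j\ne i}\nabla\phi(X^i-X^j)\,dt$.

**Theorem 1.** *Let $d\ge1$, let $\phi$ satisfy (S) and (T), and let $\mu$ be any Ruelle measure.*

1. *Under (D$_4$), $(L,\mathcal FC_b^\infty)$ is essentially self-adjoint in $L^2(\mu)$.*
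2. *Under (D$_2$), $\mathcal FC_b^\infty$ is a core for the generator of $T_t$ in $L^1(\mu)$.*

Part 1 covers the following potentials at all temperatures and activities:

- the Lennard-Jones 12–6 potential for $d\le4$;
- the Riesz potentials $|x|^{-s}$ with $s>d$, in every dimension;
- all superstable Lipschitz potentials of finite range, in every dimension.

Röckner and Schied [RS] work with spaces $\mathcal F_0\subset\mathcal F^{(c)}\subset\mathcal F\subset W^{1,2}$. Here $\mathcal F$ is the closure of the bounded finite-energy functions that are differentiable along all compactly supported flows. The space $\mathcal F^{(c)}$ is the closure of the continuous ones, and $W^{1,2}$ is the weak Sobolev space. After their Proposition 1.4 they ask whether the first three agree beyond mixed Poisson measures.

**Corollary 2.** *Assume (S), (D$_2$) and (T).*

1. *$L$ has exactly one self-adjoint extension that generates a sub-Markovian semigroup.*
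2. *Let $(X_t)$ be a progressively measurable process with $X_t\sim\mu$ for all $t$. Suppose $F(X_t)-\int_0^tLF(X_s)\,ds$ is a martingale for all $F\in\mathcal FC_b^\infty$. Then $X$ is Markov with semigroup $T_t$.*
3. *For every measure in [RS, Proposition 2.1], $\mathcal F_0=\mathcal F^{(c)}=\mathcal F$. Under (D$_4$) these spaces also equal $W^{1,2}$.*

**Proposition 3.** *For every $d$ and $p\in[2,4)$ there is a compactly supported $\phi\ge0$, satisfying (S) and (D$_p$), such that $L$ is not essentially self-adjoint for any of its Ruelle measures.*

### Previous results

The dynamics was constructed by Lang [La] for smooth potentials. For singular potentials it was constructed through Dirichlet forms [O, AKR2]. The following was known about uniqueness.

- For $\phi=0$, essential self-adjointness and $L^1$-uniqueness are due to Albeverio, Kondratiev and Röckner [AKR1, Rö]. Dello Schiavo and Suzuki [DS] extended this to singular base spaces.
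- For smooth potentials, under further restrictions, there are self-adjointness results of Fritz [F] and of Choi, Park and Yoo [CPY].
- For singular potentials, [KKR] treats finitely many moving particles. For the infinite system, [GKR] lists essential self-adjointness as a problem. It assumes a property close to Markov uniqueness in order to identify the thermodynamic limit of the dynamics.
- Two particular Markovian extensions, the upper and lower Dirichlet forms, are known to agree for hard balls [T], for $C_0^3$ Ruelle potentials and the sine$_2$ process [KOT], and for Coulomb fields [OO]. The last two works rest on uniqueness for the infinite system of SDEs, as in [OT], where the force is smooth away from collisions. Equality of these forms does not give an operator core.

To my knowledge, Theorem 1 is the first essential self-adjointness theorem for the infinite system with a singular interaction. It uses no second derivatives of $\phi$ and no mixing. It does not cover discontinuous $e^{-\phi}$, Coulomb forces, or sign-changing potentials with $d<\sigma\le3d/2$.

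### Method

We must show that a weak solution of $Lu=u$ vanishes. We condition $u$ on a random thinning of the configuration near a finite set $S\subset\mathbb Z^d$. The conditional expectation $U_S$ solves a hierarchy of finite-dimensional equations. An energy inequality bounds $U_S$ by the information about $u$ gained on adding single sites to $S$. The total information is finite, so a greedy choice of $S$, in general not a box, makes this bound small.

Conditional expectations serve as cut-offs in the Caccioppoli inequality of [GGM]. A hierarchy of marginals is compared with a growth process of sets in [LYZ]. Lemma 4 adapts Ruelle's argument [Ru]. Lemma 5 combines the $L^4$ estimate of Liskevich and Semenov [LS] with truncations as in [BG]. Proposition 3 lifts a one-dimensional phenomenon described in [E].

## 2. Gibbs estimates

We assume (S), (T) and (D$_p$) with $p\in\{2,4\}$. Constants $c,C$ depend only on $d,\phi,z,\mu$ unless indicated.

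On the sector $\{|\xi|=n\}$ let $d\xi=\frac1{n!}dx_1\cdots dx_n$, and write $\int_n$ for integration over it. Put $\mathsf e(\xi,\omega)=z^{|\xi|}e^{-H(\xi)-W(\xi|\omega)}$. Iterating (1.1) gives
$$\int\sum_{\xi\subset\gamma\text{ finite}}f(\xi,\gamma-\xi)\,\mu(d\gamma)=\iint f(\xi,\omega)\,\mathsf e(\xi,\omega)\,d\xi\,\mu(d\omega).\tag{2.1}$$

By (S), $\phi$ is bounded below. Hence there is a decreasing $a\ge0$ with $\|a\|:=\sum_ra(|r|)<\infty$ and $\phi^-(x-y)\le a(|r-s|)$ for $x\in Q_s$, $y\in Q_r$. If $\phi\ge0$ we take $a=0$.

**Lemma 4.** *Let $h\ge0$. Let $\nu\ll\mu$ be a probability measure satisfying (1.1) with $z$ replaced by a function $\tilde z(y)\in[0,ze^h]$. Then*
$$\nu(\omega(Q_r)>t)\le e^{-ct^2}\qquad\text{for all }r\text{ and all }t\ge C(1+h).$$
*For summable $\alpha_s\ge0$, we have $\int\exp(\sum_s\alpha_s\omega(Q_s))\,d\nu\le C'e^{C'h}$, where $C'$ depends on $\alpha$ only through $\sum_s\alpha_s$.*

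*Proof.* The second assertion follows from the first by Jensen's inequality.

Put $n_s=\omega(Q_s)$ and $X_\ell=\sum_{s\in B_\ell}n_s^2$. We use [Ru, Corollary 5.3], as restated in the proof of [RS, Proposition 2.1]. It says that under $\mu$ the configuration in a bounded open set $\Lambda$ has density at most
$$\exp\Big(|\Lambda|+\sum_s\big(C\omega(\Lambda\cap Q_s)-c\,\omega(\Lambda\cap Q_s)^2\big)\Big)$$
with respect to the unit Poisson process. Thus $\int e^{cX_\ell/2}d\mu\le e^{C|B_\ell|}$. By Borel–Cantelli there is a constant $t_0$ with $\limsup X_\ell/|B_\ell|\le t_0$ almost surely under $\mu$, hence under $\nu$. This limsup does not depend on the centre of the boxes, so we may take $r=0$.

For $t>t_0$ let
$$\Omega_\ell=\{X_\ell>t|B_\ell|,\ \ X_j\le t|B_j|\text{ for all }j>\ell\}.$$
On $\Omega_\ell$ we have $X_j-X_\ell\le t|B_j\setminus B_\ell|$ for $j>\ell$. Therefore $\sum_{|s|>\ell}g(|s|)n_s^2\le t\sum_{|s|>\ell}g(|s|)$ for every decreasing $g\ge0$.

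Let $m=\ell+\lceil\sqrt\ell\,\rceil$. Let $\omega'$ and $\omega''$ be the parts of $\omega$ inside and outside $\bigcup_{s\in B_m}Q_s$. Take $g(j)=\|a\|$ for $j\le m$ and $g(j)=\min\{\|a\|,|B_m|a(j-m)\}$ for $j>m$. Using $n_rn_s\le n_r^2+n_s^2$, we get on $\Omega_\ell$
$$-W(\omega'|\omega'')\le X_\ell\sum_{|s|>\sqrt\ell}a(|s|)+t\sum_{|s|>\ell}g(|s|).$$
The last sum is $o(|B_\ell|)$. Indeed, the sites with $|s|\le(1+\varepsilon)m$ contribute $(O(\varepsilon)+o(1))|B_\ell|$. The others contribute at most $|B_m|\sum_{|s|>m}a(\lfloor\varepsilon|s|/(1+\varepsilon)\rfloor)=o(|B_\ell|)$.

So there is $\ell_0$, independent of $t$ and $h$, such that $-W(\omega'|\omega'')\le c_0X_\ell/4$ on $\Omega_\ell$ for $\ell\ge\ell_0$. By (S),
$$H(\omega')+W(\omega'|\omega'')-h|\omega'|\ge\tfrac12c_0t|B_\ell|-c_0^{-1}(c_1+h)^2|B_m|.$$
Integrating out $\omega'$ by the analogue of (2.1) for $\nu$ costs a factor $e^{z|B_m|}$. Hence $\nu(\Omega_\ell)\le e^{-c_0t|B_\ell|/4}$ once $t\ge C(1+h)^2$. If $n_0^2>t|B_{\ell_0}|$, then almost surely some $\Omega_\ell$ with $\ell\ge\ell_0$ occurs. Summing over $\ell$ proves the lemma. ∎

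Put $k_r=(1+|r|)^{-\sigma}$ and
$$\mathcal N_r(\gamma)=\sum_sa(|r-s|)\gamma(Q_s),\qquad\mathcal M_r(\gamma)=\sum_sk_{r-s}\gamma(Q_s).$$
For $y\in Q_r$,
$$e^{-W(y|\gamma)}\le e^{\mathcal N_r(\gamma)}\prod_{x\in\gamma}e^{-\phi^+(y-x)}.\tag{2.2}$$
For $x\in Q_s$ and $j\in\{2,p\}$, (D$_p$) and (T) give
$$\int_{Q_r}|\nabla\phi(y-x)|^je^{-\phi^+(y-x)}dy\le Ck_{r-s}^j.\tag{2.3}$$
By Minkowski's inequality,
$$\int_{Q_r}\Big(1+\sum_{x\in\gamma}|\nabla\phi(y-x)|\Big)^je^{-W(y|\gamma)}dy\le C(1+\mathcal M_r(\gamma))^je^{\mathcal N_r(\gamma)}.\tag{2.4}$$
With (1.1) and Lemma 4 this yields, for all bounded $\Lambda$ and all $t$,
$$\int e^{t\gamma(\Lambda)}\Big(1+\sum_{x\in\gamma\cap\Lambda}|b_x|^p\Big)d\mu<\infty.\tag{2.5}$$

For almost every $\omega$, the function $\mathsf e(\cdot,\omega)$ lies in $W^{1,1}_{\rm loc}(\mathbb R^{nd})$, and
$$\nabla_x\mathsf e(\xi,\omega)=b_x(\xi+\omega)\,\mathsf e(\xi,\omega),\qquad x\in\xi.\tag{2.6}$$
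Indeed, locally it is a finite product of bounded $W^{1,1}$ functions, times the exponential of a series that converges in $W^{1,\infty}$. Formulas (1.1), (2.5) and (2.6) also give the symmetry of $L$ stated in Section 1.

## 3. A finite-dimensional regularity lemma

Let $0\le J\in W^{1,1}_{\rm loc}(\mathbb R^m)$ satisfy $\nabla J=\beta J$ with $\beta\in L^2_{\rm loc}(J)$. Put $\mathcal L=\Delta+\beta\cdot\nabla$.

Let $H^1(J)$ be the closure of $C_c^\infty$ for $\int(G^2+|\nabla G|^2)J$, and let $H^1_{\rm loc}(J)$ be its local version. The gradient is closable because
$$\int\nabla G\cdot\mathbf v\,J=-\int G(\operatorname{div}\mathbf v+\beta\cdot\mathbf v)J$$
for smooth compactly supported vector fields $\mathbf v$. This formula extends to $G\in H^1_{\rm loc}(J)$.

**Lemma 5.** *Let $U,F_0,F_1\in L^2_{\rm loc}(J)$ satisfy*
$$\int U\,\mathcal LG\,J=\int(F_0G+F_1\cdot\nabla G)J\qquad\text{for all }G\in C_c^\infty.$$
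*If $\beta\in L^4_{\rm loc}(J)$, or if $U$ is bounded, then $U\in H^1_{\rm loc}(J)$.*

*Proof.* Fix $0\le\zeta\in C_c^\infty$ and put $w=\zeta U$. Take $\zeta_0\in C_c^\infty$ equal to 1 near $\operatorname{supp}\zeta$. Replace $J$ by $\rho=c\zeta_0^4J$, a probability density on a large torus. Its logarithmic derivative, again called $\beta$, is in $L^4(\rho)$ in the first case and in $L^2(\rho)$ in the second. It suffices to prove $w\in H^1(\rho)$.

The product rule gives, for smooth $G$,
$$\int w(1-\mathcal L)G\,\rho=\int(f_0G+f_1\cdot\nabla G)\rho,\tag{3.1}$$
where
$$f_0=U\mathcal L\zeta+w-\zeta F_0-F_1\cdot\nabla\zeta,\qquad f_1=2U\nabla\zeta-\zeta F_1.$$
Thus $f_0\in L^1(\rho)$, while $f_1$ and $f_0-U\mathcal L\zeta$ are in $L^2(\rho)$.

*Step 1: smoothing.* Let $X$ have density $\rho$. Let $X_\varepsilon$ be $X$ plus an independent Gaussian of variance $\varepsilon$, and let $\rho_\varepsilon>0$ be its density. Define $f_\varepsilon$ by $f_\varepsilon(X_\varepsilon)=E[f(X)|X_\varepsilon]$.

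If $f\in L^j(\rho)$ with $1\le j<\infty$, then $f_\varepsilon$ is smooth and $f_\varepsilon(X_\varepsilon)\to f(X)$ in $L^j$. The convergence is clear for continuous $f$ and follows in general by contraction. Also $\beta_\varepsilon=\nabla\log\rho_\varepsilon$.

Put $\mathcal L_\varepsilon=\Delta+\beta_\varepsilon\cdot\nabla$. Let $v^\varepsilon$ be the smooth solution of
$$\int v^\varepsilon(1-\mathcal L_\varepsilon)G\,\rho_\varepsilon=\int(f_{0,\varepsilon}G+f_{1,\varepsilon}\cdot\nabla G)\rho_\varepsilon\qquad\text{for all smooth }G.\tag{3.2}$$
Test (3.1) with the Gaussian mollification of $G$ and subtract (3.2). This gives
$$\int(w_\varepsilon-v^\varepsilon)(1-\mathcal L_\varepsilon)G\,\rho_\varepsilon=E\big[w(X)\,(\beta(X)-\beta_\varepsilon(X_\varepsilon))\cdot\nabla G(X_\varepsilon)\big].\tag{3.3}$$

*Step 2: $v^\varepsilon(X_\varepsilon)\to w(X)$ in $L^1$.* Let $(1-\mathcal L_\varepsilon)G=g$ with $g$ smooth and $|g|\le1$. Then $|G|\le1$, $|\mathcal L_\varepsilon G|\le2$ and $\|\nabla G\|_{L^2(\rho_\varepsilon)}\le1$. If $w$ is bounded, the right side of (3.3) tends to 0 uniformly in $g$.

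Suppose instead that $\beta\in L^4(\rho)$. Put $\mathsf a=\|\nabla G\|_{L^4(\rho_\varepsilon)}$ and $\mathsf h=\|\nabla^2G\|_{L^2(\rho_\varepsilon)}$. Integration by parts gives
$$\mathsf a^4=-\int G\big(|\nabla G|^2\mathcal L_\varepsilon G+2\nabla^2G(\nabla G,\nabla G)\big)\rho_\varepsilon\le(2+2\mathsf h)\mathsf a^2.$$
Bochner's identity and one more integration by parts give
$$\mathsf h^2=\int\big((\mathcal L_\varepsilon G)^2-\mathcal L_\varepsilon G\;\beta_\varepsilon\cdot\nabla G-\nabla^2G(\beta_\varepsilon,\nabla G)\big)\rho_\varepsilon\le4+(2+\mathsf h)\|\beta\|_4\,\mathsf a.$$
Hence $\mathsf h\le2+\|\beta\|_4\mathsf a$ and $\mathsf a\le3+2\|\beta\|_4$. By Hölder's inequality with exponents $2,4,4$, the right side of (3.3) again tends to 0 uniformly in $g$.

In both cases $\|w_\varepsilon-v^\varepsilon\|_{L^1(\rho_\varepsilon)}\to0$, which proves the claim.

*Step 3: truncation.* For $\delta>0$ put $\tau(s)=s/(1+\delta|s|)$ and $\kappa(s)=\int_0^s\sqrt{\tau'}$. Testing the weak form of (3.2) with $\tau(v^\varepsilon)$ gives
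$$\int|\nabla\kappa(v^\varepsilon)|^2\rho_\varepsilon\le2E\big[f_0(X)\tau(v^\varepsilon(X_\varepsilon))\big]+\|f_1\|_2^2.$$
Since $|\kappa(s)-\kappa(t)|^2\le2|s-t|/\delta$, Step 2 shows that the Gaussian mollifications of $\kappa(v^\varepsilon)$ converge to $\kappa(w)$ in $L^2(\rho)$. By Jensen's inequality, their $\rho$-energies are bounded by the left side above.

As $\tau$ is bounded, we can pass to the limit. We obtain $\kappa(w)\in H^1(\rho)$ and
$$\|\nabla\kappa(w)\|_2^2\le2\int f_0\tau(w)\rho+\|f_1\|_2^2\le C_*+2\int U\tau(w)\,\mathcal L\zeta\,\rho,\tag{3.4}$$
with $C_*$ independent of $\delta$.

*Step 4: removing the truncation.* Let $P_j=j\tanh(w\tau(w)/j)$. This is a $C^1$ function of $\kappa(w)$ with bounded derivative. We have $0\le P_j\le w\tau(w)\le w^2$. We also have $|\nabla P_j|\le2|w||\nabla\kappa(w)|$, because $|(s\tau)'|\le2|s|\sqrt{\tau'}$. Therefore
$$\int\frac{P_j\,\mathcal L\zeta}{\zeta+1/j}\rho=\int\Big(\frac{P_j|\nabla\zeta|^2}{(\zeta+1/j)^2}-\frac{\nabla P_j\cdot\nabla\zeta}{\zeta+1/j}\Big)\rho\le\|U\nabla\zeta\|_2^2+2\|U\nabla\zeta\|_2\|\nabla\kappa(w)\|_2.$$
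As $j\to\infty$, the left side tends to the last integral in (3.4), by dominated convergence. So $\|\nabla\kappa(w)\|_2$ is bounded uniformly in $\delta$. Since $\kappa(w)\to w$ in $L^2(\rho)$ as $\delta\to0$, we get $w\in H^1(\rho)$. ∎

## 4. Partial observation of the configuration

Fix a smooth $\vartheta:\mathbb R^d\to[0,1]$ that vanishes on $Q_0$ and equals 1 outside $(-1,1)^d$. For finite $S\subset\mathbb Z^d$ put
$$q=q_S=\prod_{s\in S}\vartheta(\cdot-s)^4,\qquad\chi=\chi_S=1-q_S,\qquad S^+=S+B_1.$$
Then $\chi=1$ on $Q_s$ for $s\in S$, and $\chi$ is supported in $\bigcup_{r\in S^+}Q_r$. Uniformly in $S$,
$$|\nabla q|^2+|\Delta q|^2\le Cq,\qquad|\nabla\chi|^2\le C\chi q.\tag{4.1}$$
The second bound uses $|\nabla\chi|^2\le C\chi$, which holds for any nonnegative function with bounded Hessian.

Sample $\gamma$ from $\mu$, and give its points independent uniform marks in $(0,1)$. Let $E$ denote the joint expectation. Let $\xi_S$ consist of the points $x$ whose mark is at most $\chi_S(x)$. We call these points observed, and we call $\omega=\gamma-\xi_S$ hidden.

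For every finite $\xi$ define
$$J(\xi)=\int q^\omega\mathsf e(\xi,\omega)\,\mu(d\omega),\qquad P_\xi(d\omega)=J(\xi)^{-1}q^\omega\mathsf e(\xi,\omega)\,\mu(d\omega),$$
the latter when $J(\xi)>0$. Write $E_\xi$ for expectation under $P_\xi$, with functions of $\gamma$ evaluated at $\xi+\omega$. By (2.1), the pair $(\xi_S,\omega)$ has law $\chi^\xi J(\xi)\,d\xi\,P_\xi(d\omega)$. By (1.1),
$$E_\xi\sum_{y\in\omega}f(y,\omega-y)=\int E_{\xi+y}[f(y,\omega)]\,\iota_\xi(y)\,dy,\tag{4.2}$$
where
$$\iota_\xi(y)=q(y)\frac{J(\xi+y)}{J(\xi)}=z\,q(y)\,E_\xi e^{-W(y|\xi+\omega)}.$$

By (2.1), (2.5), (2.6) and Fubini's theorem, on each sector we have $J\in W^{1,1}_{\rm loc}$ and $\nabla J=\beta J$, with $\beta_x=E_\xi b_x\in L^p_{\rm loc}(J)$.

To measure the local density, let $g_0(x)=\min\{1,(\frac32-|x|_\infty)_+\}$ and
$$N(\xi)=\max_r\sum_{x\in\xi}g_0(x-r)^2.$$
Then $\sqrt N$ is 1-Lipschitz on each $\mathbb R^{nd}$, and
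$$\max_r\xi(Q_r)\le N(\xi)\le3^d\max_r\xi(Q_r),\qquad N(\xi)\le N(\xi+y)\le N(\xi)+1.$$

For $x\in\xi$ put $b_{x,r}=-\sum_{y\in\omega\cap Q_r}\nabla\phi(x-y)$ and $b'_x=\sum_rb_{x,r}$. Finally, with the convention $0/0=0$, put
$$Y=\sum_{y\in\omega}\frac{\Delta q(y)+b_y(\xi+\omega)\cdot\nabla q(y)}{q(y)}.$$

**Lemma 6.** *There are $C$ and $K\ge0$, independent of $S$, with $K=0$ if $\phi\ge0$, such that $v(\xi)=Ce^{KN(\xi)}$ satisfies the following.*

- *(a) $E_{\xi+y}[1+\omega(Q_r)]\le v(\xi)$.*
- *(b) $E_\xi|\omega(f)|^2\le v(\xi)\int|f|^2\iota_\xi$ if $f$ vanishes outside one cube $Q_r$.*
- *(c) $E_\xi|b_{x,r}|^2\le v(\xi)k_{r-s}^2$ for $x\in\xi\cap Q_s$.*
- *(d) $E_\xi Y^2\le|S^+|^2(1+N(\xi))^2v(\xi)$.*
- *(e) For bounded $\Lambda$, the quantity $E_\xi[(1+Y^2+\sum_{x\in\xi}|b'_x|^2)e^{\omega(\Lambda)}]$ is bounded on each sector.*

*Proof.* The measure $P_\xi\ll\mu$ satisfies (1.1) with activity $zq(y)e^{-W(y|\xi)}\le ze^{\|a\|N(\xi)}$. So Lemma 4 applies with $h=\|a\|N(\xi)$. Applied to $P_{\xi+y}$, it gives (a).

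For (b), use $|\omega(f)|^2\le\omega(Q_r)\,\omega(|f|^2)$, then (4.2) and (a).

By (2.2) and Lemma 4, $\iota_\xi(y)\le Ce^{Ch}e^{-\phi^+(x-y)}$ for each $x\in\xi$. Now (b) and (2.3) give (c), after enlarging $C$ and $K$.

For (d), let $Y_r$ be the part of $Y$ coming from $Q_r$, where $r\in S^+$. By (4.1),
$$Y_r^2\le C\,\omega(Q_r)\sum_{y\in\omega\cap Q_r}\frac{(1+|b_y|)^2}{q(y)}.$$
The factor $q(y)$ in the activity cancels the denominator. So (1.1) for $P_\xi$, (2.4) and Lemma 4 give
$$E_\xi Y_r^2\le CE_\xi\big[(1+\omega(Q_r))(1+\mathcal M_r(\xi+\omega))^2e^{\mathcal N_r(\xi+\omega)}\big]\le C(1+N(\xi))^2e^{Ch}.$$

For (e), note that $E_\xi e^{\omega(\Lambda)}$ is bounded on each sector. Tilting $P_\xi$ by $e^{\omega(\Lambda)}$ multiplies its activity by at most $e$. The proofs of (a)–(d) therefore apply to the tilted measure. ∎

## 5. The hierarchy

From here to the end of Section 7, fix a real Borel function $u$ with $\|u\|_{L^2(\mu)}\le1$ and
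$$\int u\,(1-L)F\,d\mu=0\qquad\text{for all }F\in\mathcal FC_b^\infty.\tag{5.1}$$
If $p=2$, assume also that $u$ is bounded. We shall prove that $u=0$. This says that $(1-L)\mathcal FC_b^\infty$ is dense in $L^2$ when $p=4$, and in $L^1$ when $p=2$. These are the two assertions of Theorem 1.

Define
$$U(\xi)=E_\xi u,\qquad\Psi_x(\xi)=E_\xi[(u-U(\xi))\,b'_x],\qquad Z(\xi)=E_\xi[uY].$$
These functions are in $L^2_{\rm loc}(J)$ on each sector. Indeed, for $X\in\{1,b'_x,Y\}$, Lemma 6(e) gives
$$(E_\xi|uX|)^2\le C_{S,n,\Lambda}\,E_\xi[u^2e^{-\omega(\Lambda)}],$$
and by (2.1)
$$\int_n1_{\xi\subset\Lambda}\,E_\xi[u^2e^{-\omega(\Lambda)}]\,J\,d\xi\le\int u^2\,\gamma(\Lambda)^ne^{n-\gamma(\Lambda)}d\mu<\infty.$$
Since $b_x-b'_x$ depends only on $\xi$, we have $E_\xi[ub_x]=U\beta_x+\Psi_x$.

**Lemma 7.** *On each sector $U\in H^1_{\rm loc}(J)$. Put $A_x=\nabla_xU-\Psi_x$. For compactly supported $G\in H^1(J)$,*
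$$\int_n\Big(UG+\sum_{x\in\xi}A_x\cdot\nabla_xG\Big)J\,d\xi=\int_nZG\,J\,d\xi.\tag{5.2}$$
*Moreover, for almost every $\xi$,*
$$J(\xi)Z(\xi)=\int J(\xi+y)\,A_y(\xi+y)\cdot\nabla\chi(y)\,dy.\tag{5.3}$$

*Proof.* For symmetric $G\in C_c^\infty(\mathbb R^{nd})$ put
$$\widehat G(\gamma)=\sum_{\xi\subset\gamma,\ |\xi|=n}G(\xi)\,q^{\gamma-\xi}.$$
We claim that $\widehat G$ is in the domain of the $L^2$-closure $\bar L$, and that $\bar L\widehat G$ is given by the formula defining $L$.

Suppose that functions $F_j$ depend only on the configuration in a fixed bounded set $\Lambda$. Suppose that $F_j$, $\nabla_xF_j$ and $\Delta_xF_j$ converge pointwise and are bounded by $C'e^{C'\gamma(\Lambda)}$. By (2.5), $F_j$ and $LF_j$ then converge in $L^2$. Such limits give, in turn:

1. Polynomials in the variables $\gamma(f)$, by truncating the outer function. These include the sums of $f_1(x_1)\cdots f_m(x_m)$ over distinct points of $\gamma$.
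2. The sums of any $f\in C_c^\infty(\mathbb R^{md})$ over distinct points, by $C^2$ approximation with sums of products.
3. The function $\widehat G$, by truncating the expansion $q^\omega=\sum_{\omega'\subset\omega}(-\chi)^{\omega'}$.

This proves the claim. The derivatives $\nabla q$ and $\Delta q$ vanish where $q$ does, so
$$\bar L\widehat G=\sum_{\xi\subset\gamma,\ |\xi|=n}q^{\gamma-\xi}\Big(\Delta G+\sum_{x\in\xi}b_x\cdot\nabla_xG+GY\Big).$$
Insert this in (5.1) and use (2.1):
$$\int_nU(\Delta G+\beta\cdot\nabla G)J\,d\xi=\int_n\big((U-Z)G-\Psi\cdot\nabla G\big)J\,d\xi.$$
By symmetrization this holds for non-symmetric $G$ too. Lemma 5 gives $U\in H^1_{\rm loc}(J)$. Integration by parts and approximation give (5.2). For $n=0$ the equation simply reads $U(\emptyset)=Z(\emptyset)$.

By (4.2),
$$J(\xi)Z(\xi)=\int\Big[J\,\big(U\Delta q(y)+(U\beta_y+\Psi_y)\cdot\nabla q(y)\big)\Big](\xi+y)\,dy.$$
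Multiply by a test function of $\xi$ and integrate by parts in $y$, in the sector $n+1$. Since $\nabla q=-\nabla\chi$, this gives (5.3). ∎

## 6. The energy inequality

For $M\ge1$ define
$$f_M(t)=(1-t/M)_++M^{-1}e^{-(K+1)(t-M)_+},\qquad\eta(\xi)=f_M(N(\xi)).$$
The function $f_M$ is decreasing, with $0<f_M\le2$. It satisfies
$$f_M(t)\le Cf_M(t+1),\qquad tf_M'(t)^2\le C/M,\qquad(1+t)e^{Kt}f_M(t)\le CMe^{KM}.$$
Hence
$$\eta(\xi+y)\le\eta(\xi)\le C\eta(\xi+y),\qquad\sum_{x\in\xi}|\nabla_x\eta|^2\le\frac CM,\qquad(1+N)\,v\,\eta\le CMe^{KM}.\tag{6.1}$$
Note that $\eta$ does not depend on $S$.

Let $U_S=E[u|\xi_S]=U(\xi_S)$, and define the set function
$$\Phi(S)=E[U_S^2]-E[u^2\eta(\xi_S)]\in[-2,1].$$
If $S\subset S'$, then given $(\gamma,\xi_{S'})$, the set $\xi_S$ is an independent thinning of $\xi_{S'}$ with retention probability $\chi_S/\chi_{S'}$. Therefore $E[u|\xi_S,\xi_{S'}]=U_{S'}$. Put
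$$\delta_r(\xi)=E\big[(U_{S\cup\{r\}}-U_S)^2\,\big|\,\xi_S=\xi\big],$$
$$\delta'_r(\xi)=E\big[u^2\big(\eta(\xi_S)-\eta(\xi_{S\cup\{r\}})\big)\,\big|\,\xi_S=\xi\big].$$
Both are nonnegative, and
$$I_r(S):=\Phi(S\cup\{r\})-\Phi(S)=E\delta_r+E\delta_r'.$$
Here and below, functions of $\xi$ under $E$ are evaluated at $\xi_S$. In particular $\Phi$ is increasing.

**Lemma 8.** *For almost every value $\xi$ of $\xi_S$:*

- *(a) $|\Psi_x|\le v^{1/2}\sum_rk_{r-s}\,\delta_r^{1/2}$ for $x\in\xi\cap Q_s$;*
- *(b) $\int_{Q_r}(U(\xi+y)-U(\xi))^2\,\iota_\xi(y)\,dy\le v\,\delta_r$;*
- *(c) $\int_{Q_r}U(\xi+y)^2(\eta(\xi)-\eta(\xi+y))^2\,\iota_\xi(y)\,dy\le v\,\eta\,\delta'_r$.*

*Proof.* The hidden points in $Q_r$ are exactly the points of $\xi_{S\cup\{r\}}-\xi_S$ in $Q_r$. So for any function $X$ of $(\xi,\omega\cap Q_r)$, conditioning on $(\xi_S,\xi_{S\cup\{r\}})$ gives
$$|E_\xi[(u-U(\xi))X]|\le\delta_r^{1/2}(E_\xi|X|^2)^{1/2}.\tag{6.2}$$
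Taking $X=b_{x,r}$ and using Lemma 6(c) gives (a).

For (b), let $f(y)$ equal $U(\xi+y)-U(\xi)$ when $y\in Q_r$ and this difference has modulus at most $j$. Let $f(y)=0$ otherwise. By (4.2), (6.2) and Lemma 6(b),
$$\int f^2\iota_\xi=E_\xi[(u-U(\xi))\,\omega(f)]\le\Big(\delta_r\,v\int f^2\iota_\xi\Big)^{1/2}.$$
Let $j\to\infty$.

For (c), Cauchy–Schwarz and Lemma 6(a) give
$$U(\xi+y)^2\le v(\xi)\,E_{\xi+y}\Big[\frac{u^2}{1+\omega(Q_r)}\Big].$$
By (4.2), the left side of (c) is thus at most
$$v(\xi)\,E_\xi\Big[\frac{u^2}{\omega(Q_r)}\sum_{y\in\omega\cap Q_r}(\eta(\xi)-\eta(\xi+y))^2\Big].$$
Since $\xi+y\subset\xi_{S\cup\{r\}}$, each square is at most $\eta(\xi_S)\big(\eta(\xi_S)-\eta(\xi_{S\cup\{r\}})\big)$. ∎

**Proposition 9.** *With $C$ independent of $S$ and $M$,*
$$E[\eta(\xi_S)^2U_S^2]\le\frac CM+CMe^{KM}\,\mathcal I(S),\qquad\text{where }\ \mathcal I(S)=\sum_{s\in S}\Big(\sum_rk_{r-s}\sqrt{I_r(S)}\Big)^2.$$

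*Proof.* Put $V=\eta^2U$ and $\theta=\nabla\chi/\chi$. The function $\chi^\xi\eta^2$ is Lipschitz with compact support on each sector. So we may take $G=\chi^\xi V$ in (5.2):
$$E\Big[UV+\sum_{x\in\xi}A_x\cdot\big(\nabla_xV+\theta(x)V\big);\ |\xi|=n\Big]=E[ZV;\ |\xi|=n].\tag{6.3}$$
By (5.3), the right side equals
$$E\Big[\sum_{x\in\xi}A_x\cdot\theta(x)\,V(\xi-x);\ |\xi|=n+1\Big].\tag{6.4}$$

To justify this use of Fubini's theorem, note that for $f\ge0$, (4.1) gives
$$E\sum_{x\in\xi}|\theta(x)|^2f(x,\xi-x)=E\int\frac{|\nabla\chi(y)|^2}{\chi(y)}\frac{J(\xi+y)}{J(\xi)}f(y,\xi)\,dy\le C\sum_{r\in S^+}E\int_{Q_r}f(y,\xi)\,\iota_\xi(y)\,dy.\tag{6.5}$$
For $f=V(\xi)^21_{|\xi|=n}$ this is finite, because $\iota_\xi$ is bounded on each sector. Since $A\in L^2_{\rm loc}(J)$, the expression (6.4) converges absolutely.

Sum (6.3) over $n\le m$, using (6.4) for $n<m$. With $D_xV=V(\xi)-V(\xi-x)$, we get
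$$E\Big[UV+\sum_{x\in\xi}A_x\cdot\big(\nabla_xV+\theta(x)D_xV\big);\ |\xi|\le m\Big]=E[ZV;\ |\xi|=m].$$
By Lemma 6(d) and (6.1), $|ZV|\le C_{S,M}E_\xi u^2$, which is integrable. So the right side tends to 0 as $m\to\infty$.

Now write $\nabla_xV+\theta(x)D_xV=\eta^2A_x+\eta\mathcal R_x$, where
$$\mathcal R_x=\eta\Psi_x+2U\nabla_x\eta+\theta(x)\,\eta^{-1}D_xV.$$
Since $\eta^2|A_x|^2+\eta A_x\cdot\mathcal R_x\ge-\frac14|\mathcal R_x|^2$, we obtain
$$E[\eta^2U^2]\le\tfrac14E\sum_{x\in\xi}|\mathcal R_x|^2.$$
We estimate the three terms of $\mathcal R_x$.

*First term.* Each cube holds at most $N(\xi)$ observed points, and only the cubes indexed by $S^+$ hold any. By Lemma 8(a), (6.1) and Minkowski's inequality,
$$E\sum_x\eta^2|\Psi_x|^2\le CMe^{KM}\sum_{s\in S^+}\Big(\sum_rk_{r-s}\sqrt{E\delta_r}\Big)^2\le CMe^{KM}\mathcal I(S).$$
The last step uses $k_{r-s}\le2^\sigma k_{r-s'}$ when $|s-s'|\le1$.

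*Second term.* By (6.1), $E\sum_xU^2|\nabla_x\eta|^2\le C/M$.

*Third term.* By (6.1),
$$\frac{|V(\xi+y)-V(\xi)|}{\eta(\xi+y)}\le C\eta(\xi)\,|U(\xi+y)-U(\xi)|+C\,|U(\xi+y)|\,(\eta(\xi)-\eta(\xi+y)).$$
So (6.5), Lemma 8(b),(c) and (6.1) give
$$E\sum_x|\theta(x)|^2\eta^{-2}(D_xV)^2\le CMe^{KM}\sum_{r\in S^+}I_r(S)\le CMe^{KM}\mathcal I(S).\qquad∎$$

## 7. Choice of $S$ and proof of Theorem 1

**Lemma 10.** *Let $\Phi$ be an increasing function of finite subsets of $\mathbb Z^d$ with values in $[-2,1]$, and let $I_r$ be its increments. Let $\kappa>0$, let $\pi_r\ge1$ be weights, and put $\pi(S)=\sum_{s\in S}\pi_s$. For every $R$ there is a finite $S\supset B_R$ with*
$$\pi(S)\le e^{3/\kappa}\pi(B_R),\qquad I_r(S)\le\kappa\,\frac{\pi_r}{\pi(S)}\quad\text{for all }r.$$

*Proof.* Start from $B_R$. As long as some $r$ violates the second inequality, add it to $S$. Each step increases $\Phi$ by at least $\kappa$ times the increase of $\log\pi(S)$. So the first inequality holds throughout. Since $\pi_r\ge1$, the procedure stops. ∎

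*Proof of Theorem 1.* For large $R$ put $M=(\log R)^{2/3}$. We apply Lemma 10 to the corresponding function $\Phi$ of Section 6.

*Case $\phi\ge0$, $\sigma>d$.* Take $\pi_r=1$ and $\kappa=1/\log R$. Then $|S|\le R^3|B_R|$. Since $k$ is summable, $\mathcal I(S)\le C/\log R$. Here $K=0$, so $Me^{KM}\mathcal I(S)\to0$.

*Case $\sigma>3d/2$.* Choose $\varepsilon\in(0,1)$ with $2(1-\varepsilon)(\sigma-d)\ge d+\varepsilon$. Take
$$D=R^{1-\varepsilon},\qquad\pi_r=e^{|r|/D},\qquad\kappa=R^{-\varepsilon}.$$
The bound on $\pi(S)$ gives $|s|\le D(4R^\varepsilon+\log|B_R|)\le5R$ for all $s\in S$.

For $s\in S$ and $|r-s|\le D$ we have $I_r(S)\le e\kappa\pi_s/\pi(S)$. For the remaining $r$ we use $I_r(S)\le3$ and $\sum_{|r|>D}k_r\le CD^{d-\sigma}$. Hence
$$\mathcal I(S)\le C\kappa+CR^dD^{2(d-\sigma)}\le CR^{-\varepsilon}.$$
Since $Me^{KM}=R^{o(1)}$, again $Me^{KM}\mathcal I(S)\to0$.

In both cases Proposition 9 gives
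$$E[\eta(\xi_S)^2U_S^2]\to0\qquad\text{as }R\to\infty.\tag{7.1}$$

Since $S\supset B_R$, the observation $\xi_S$ determines $\gamma$ on $\bigcup_{r\in B_R}Q_r$. So $\|u-U_S\|_2$ is at most the distance from $u$ to the functions of that part of $\gamma$. By martingale convergence, $U_S\to u$ in $L^2$.

Also, $|S|$ is at most a power of $R$. By Lemma 4 with $\nu=\mu$, for each $\delta>0$ and large $R$,
$$P(N(\xi_S)>\delta M)\le|S^+|\exp\big(-c\delta^2(\log R)^{4/3}\big)\to0.$$
Hence the bounded variables $\eta(\xi_S)$ tend to 1 in probability. The left side of (7.1) therefore tends to $\|u\|_2^2$, and $u=0$. ∎

## 8. Consequences and sharpness

*Proof of Corollary 2.* Let $L_1$ be the generator of $T_t$ in $L^1(\mu)$.

(1) Consider a symmetric sub-Markovian semigroup whose generator extends $L$. It is strongly continuous on $L^1(\mu)$. By Theorem 1 its $L^1$-generator extends $L_1$. One generator cannot properly extend another, so the semigroup is $T_t$.

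(2) Since $X_t\sim\mu$, Theorem 1 extends the martingale property to all $F\in D(L_1)$. Let $\Xi$ be bounded and measurable at time $s$, and put $\nu_t(F)=E[\Xi F(X_{s+t})]$. These functionals are uniformly bounded on $L^1(\mu)$, and
$$\nu_t(F)=\nu_0(F)+\int_0^t\nu_{t'}(L_1F)\,dt'.$$
Hence, for $g\in L^1(\mu)$, the map $t\mapsto\nu_t(g)$ is continuous and has Laplace transform $\nu_0((\lambda-L_1)^{-1}g)$. So $\nu_t(g)=\nu_0(T_tg)$, which is the claim.

(3) The potentials in [RS, Proposition 2.1] are superstable, have compact support and satisfy (D$_2$). By [RS, Proposition 1.4 and Lemma 6.3], the form on $\mathcal F$ is a Dirichlet form whose generator extends $L$. Part (1) gives $\mathcal F=\mathcal F_0$. The closed form on $W^{1,2}$ also defines a self-adjoint extension of $L$. Under (D$_4$) there is only one such extension. ∎

*Proof of Proposition 3.* Fix $\alpha\in(p-1,3)$. Take a radial, compactly supported $\phi\ge0$ that is smooth off the unit sphere. Require that $\phi\ge1$ on $\{|x|\le\sqrt d\}$ and that $e^{-\phi(x)}=\big||x|-1\big|^\alpha$ near the unit sphere. Then (S), (D$_p$) and (T) hold.

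*Two particles.* Put $m(t)=t^{d-1}e^{-\phi(t)}$. On a punctured neighbourhood of $t=1$, let $h_1=1_{t>1}$ and let $h_2$ solve $mh_2'=1$. Then $h_2=O(|t-1|^{1-\alpha})$. Define
$$G_i(x,y)=h_i(|x-y|)\,\zeta_1(|x-y|)\,\zeta_2(x+y),$$
where $\zeta_1$ is a smooth cut-off, supported in that neighbourhood and equal to 1 near 1, and $0\ne\zeta_2\in C_c^\infty(\mathbb R^d)$.

Let $L^{(2)}=\Delta_x+\Delta_y-\nabla\phi(x-y)\cdot(\nabla_x-\nabla_y)$, applied pointwise off $\{|x-y|=1\}$. On functions of $t=|x-y|$ it acts as $h\mapsto2m^{-1}(mh')'$. Since $\alpha<3$, both $G_i$ and $L^{(2)}G_i$ lie in $\mathcal H=L^2(e^{-\phi(x-y)}dx\,dy)$.

Apply Green's formula on $\{|t-1|>\varepsilon\}$. For smooth $f$, the boundary terms $[m(h_i\partial_tf-fh_i')]_{1-\varepsilon}^{1+\varepsilon}$ tend to 0. On the other hand, $[m(h_1h_2'-h_2h_1')]_{1-\varepsilon}^{1+\varepsilon}=1$. Therefore
$$\langle G_i,L^{(2)}f\rangle_{\mathcal H}=\langle L^{(2)}G_i,f\rangle_{\mathcal H},\qquad\langle G_1,L^{(2)}G_2\rangle_{\mathcal H}\ne\langle L^{(2)}G_1,G_2\rangle_{\mathcal H}.\tag{8.1}$$

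*The infinite system.* Choose $S$ so large that $\Lambda=\bigcup_{s\in S}Q_s$ contains every point within the range of $\phi$ from $x$ or $y$, for all $(x,y)\in\operatorname{supp}G_i$. Put $\mathsf q(\omega)=q_S^\omega$. By the proof of Lemma 7, $\mathsf q\in D(\bar L)$. Both $\mathsf q$ and $\bar L\mathsf q$ vanish when $\omega$ meets $\Lambda$. Also $\mathsf q\ne0$, since by (2.1) every bounded set is empty with positive probability.

Write $(G\star\mathsf g)(\gamma)=\sum_{\{x,y\}\subset\gamma}G(x,y)\,\mathsf g(\gamma-x-y)$, and put $u_i=G_i\star\mathsf q$. A term can be nonzero only if $\gamma\cap\Lambda=\{x,y\}$. In that case the pair does not interact with the other points, so $L$ splits into $L^{(2)}$ and the operator acting on those points. By (2.1), (8.1) and the symmetry of $\bar L$, we get $u_i\in D(L^*)$ and
$$L^*u_i=(L^{(2)}G_i)\star\mathsf q+G_i\star\bar L\mathsf q.$$
Using (2.1) again,
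$$\langle u_1,L^*u_2\rangle-\langle L^*u_1,u_2\rangle=\tfrac12z^2\|\mathsf q\|_2^2\Big(\langle G_1,L^{(2)}G_2\rangle_{\mathcal H}-\langle L^{(2)}G_1,G_2\rangle_{\mathcal H}\Big)\ne0.$$
So $L^*$ is not symmetric, and $L$ is not essentially self-adjoint. ∎
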